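\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bSi}{\mathbf{\Sigma}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
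\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\THom}{THom}
\DeclareMathOperator{\rk}{rank}
\newcommand{\bGal}{\overline{\Gal}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Polystability of Stokes representations]{Polystability of Stokes representations via the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Boalch and Yamakawa that describes the polystable and the stable twisted Stokes representations in terms of Galois groups and of Stokes local systems. Orbits are shown to be closed by looking at the rank of one endomorphism of the Lie algebra. Neither Richardson's theorems nor the Hilbert--Mumford criterion is used.
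\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wild character varieties are the Betti moduli spaces of algebraic connections, with arbitrary poles, on smooth complex curves. They were constructed in \cite{gbs,twcv} as affine quotients, so their points are closed orbits. Boalch and Yamakawa \cite{BY} determined which orbits are closed and which are stable. This note proves their theorem, in its full generality, from the textbook structure theory of reductive groups and Lie algebras.

The model is the tame case, due to Richardson \cite{Ri}. Let $G$ be a connected complex reductive group, and let $\rho$ be a homomorphism to $G$ from the fundamental group of a curve. Then the conjugacy class of $\rho$ is closed exactly when the Zariski closure of its image is \emph{linearly reductive}, i.e.\ has trivial unipotent radical. It is stable exactly when the image lies in no proper parabolic subgroup.

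Three things change in the wild case. The fundamental group becomes a groupoid, with one basepoint for each pole. Each basepoint carries a torus, the Ramis torus, which is added to the Galois group, and only the centralisers of these tori act. Lastly, $G$ itself may be twisted by automorphisms as one moves around the curve.

\subsection{Summary of main results}

Let $\bSi=(\Sigma,\alpha,\Theta)$ be a wild Riemann surface: a compact Riemann surface, a non-empty finite subset, and a possibly twisted irregular class at each point of $\alpha$. Its structure group is a local system $\cG\to\Sigma\setminus\alpha$ of groups isomorphic to $G$. Let $\Ga\subset\Aut(G)$ be generated by $\Inn(G)$ and the monodromy of $\cG$. As in \cite{BY}, $\cG$ is assumed to be \emph{Out-finite}, meaning that $\Ga/\Inn(G)$ is finite.

The twisted Stokes representations form an affine variety $\cR$, acted on by a reductive group $\bH$. Each $\rho\in\cR$ has a Galois group $\Gal(\rho)$, which acts on $G$ through a closed subgroup $\bGal(\rho)\subset\Ga$. (The definitions are recalled in \S\S\ref{sn: wcv},\ref{sn: sls}.) The point $\rho$ is \emph{polystable} if its orbit is closed, and \emph{stable} if moreover its stabiliser is finite modulo the kernel of the action.

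This kernel always contains a copy of the group $Z(G)^\Ga$ of $\Ga$-fixed central elements. When treating stability, \cite[\S4.1]{BY} assumes that the two are equal. Slightly less will do here:
\begin{equation}\tag{$*$}\label{eq: ker}
\text{$Z(G)^\Ga$ has finite index in the kernel of the $\bH$-action on $\cR$.}
\end{equation}
Example \ref{eg: ker} shows that some such hypothesis is necessary.

\begin{thm}[{\cite[Thms.~2--4]{BY}}]\label{thm: main}
Let $\rho\in\cR$ be the monodromy of a Stokes $\cG$-local system $\IL$ on $\bSi$. Conditions 1)--3) are equivalent:
\begin{enumerate}
\item[1)] $\rho$ is polystable,
\item[2)] $\bGal(\rho)$ is linearly reductive,
\item[3)] $\IL$ is semisimple, i.e.\ it has an irreducible Levi reduction.
\end{enumerate}
If \eqref{eq: ker} holds then conditions 4)--6) are also equivalent:
\begin{enumerate}
\item[4)] $\rho$ is stable,
\item[5)] $\bGal(\rho)$ preserves no proper parabolic subgroup of $G$,
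\item[6)] $\IL$ is irreducible, i.e.\ it has no proper parabolic reduction.
\end{enumerate}
The implications $6)\Leftrightarrow5)\Rightarrow4)$ hold without \eqref{eq: ker}. If $\cG$ is constant then $\Gal(\rho)\subset G$, condition 2) says that $\Gal(\rho)$ is linearly reductive, and 5) says that it lies in no proper parabolic subgroup.
\end{thm}

\subsection{Layout of the article}

The proof is a single cycle of implications, with one short argument for each.

$\bullet$ $3)\Rightarrow2)$ is a computation with the Killing form (Cor.~\ref{cor: red}).

$\bullet$ $2)\Rightarrow1)$ is linear algebra (Lemma \ref{lem: rank}). A projector onto the Galois invariants in $\Lie(G)$ can be written as a finite linear combination of monodromy and torus operators. The rank of this combination cannot increase on the orbit closure, so neither can the dimension of the stabiliser. Hence the orbit has no boundary.

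$\bullet$ $1)\Rightarrow3)$ comes from one explicit limit (Lemma \ref{lem: limit}).

Stability then takes a few more lines. Sections \ref{sn: mor} and \ref{sn: gen} contain these arguments, and do not involve curves. Section \ref{sn: wcv} applies them to Stokes representations, and Section \ref{sn: sls} translates the result into the language of Stokes local systems.

\subsection{Some other approaches}

The proof in \cite{BY} reduces, in two stages, to Richardson's theorem for a disconnected group \cite[Thm.~3.6]{Ri}. It also uses the Borel--Serre theorem on finite subgroups, Levi decompositions of disconnected groups, \cite[Props.~2.4, 2.6]{Ri}, the Hilbert--Mumford criterion, and the reductivity of stabilisers of closed orbits. None of these is needed below, and the twists and tori require no reduction step.

Stability in the untwisted wild case was first treated in \cite[\S9]{gbs}. In the tame case, Sikora \cite{Si} and Shu \cite{Shu} (who allows twists) quote Richardson's theorem to see that orbits are closed, and the approach of \cite{BMR} rests on the Hilbert--Mumford theorem. Recently Su \cite[App.~B]{Su} has given direct arguments, involving norm minimisation, that relate closed orbits to parabolic subgroups for tuples in a connected group.

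Several of our ingredients are borrowed, although all of them are proved here. Prop.~\ref{prop: mor}(a) is a form of Morozov's theorem, the characteristic zero case of the Borel--Tits theorem \cite{BT}. Its proof follows \cite[Ch.~VIII, \S10]{Bou}, combined with the usual trick from the proof of Cartan's criterion. Deducing reductivity from it is standard, cf.\ \cite[Prop.~4.1]{Se}. Lemma \ref{lem: limit} is a twisted groupoid version of a classical degeneration (see \cite{JM,Si}, and \cite[\S9]{gbs} for systems of parabolics). For a minimal parabolic it is Serre's semisimplification \cite[\S3.2.4]{Se}, \cite{BMR20}. Lemmas \ref{lem: stab} and \ref{lem: dict} are formal, and are essentially in \cite{BY}. The step that I have not found in the literature is the rank argument of Lemma \ref{lem: rank}, which is what removes the invariant theory from the proof.

\section{Twisted version of Morozov's theorem}\label{sn: mor}

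Write $Z=Z(G)$, $\g=\Lie(G)$ and $\fz=\Lie(Z)$. A \emph{Levi subgroup} of $G$ means a Levi factor of a parabolic subgroup, possibly $G$ itself. Besides basic Lie algebra theory \cite{Hu}, we use the following standard facts (see \cite{Bo}). Rational representations of a linearly reductive group are completely reducible. The boundary of an orbit is a union of orbits of smaller dimension. Further:

\smallskip
(P1) If a closed connected subgroup $K\subset G$ contains a maximal torus of $G$, then $\Lie(K)$ is its own normaliser in $\g$, by the root space decomposition. Hence a torus of $G$ normalises $K$ if and only if it lies in $K$.

\smallskip
(P2) If $P$ is parabolic with unipotent radical $U$, then the parabolic subgroups of $G$ inside $P$ are the preimages of the parabolic subgroups of $P/U$.

\smallskip
(P3) Given also a maximal torus $T\subset P$, let $\la=\la_{P,T}\colon\IC^*\to T$ be the sum of the coroots of the roots of $T$ in $U$. Then $C_G(\la)$ is a Levi factor of $P$, and $\la(t)u\la(t)^{-1}\to1$ as $t\to0$, for all $u\in U$. (Indeed, for a Borel subgroup between $T$ and $P$, $\la$ is the sum of the positive coroots of $G$ minus that of the standard Levi factor. So it pairs to $0$ with the simple roots of that factor, and to at least $2$ with the other simple roots.) By construction
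\begin{equation}\label{eq: nat}
\phi\circ\la_{P,T}=\la_{\phi(P),\phi(T)}\qquad\text{for all }\phi\in\Aut(G).
\end{equation}

Say that a group acting on $G$ by automorphisms acts \emph{irreducibly} if it preserves no proper parabolic subgroup. Call a subalgebra of $\g$ \emph{nil} if $\ad x\in\End(\g)$ is nilpotent for each of its elements $x$.

\begin{prop}\label{prop: mor}
Suppose a group $\La$ acts irreducibly on $G$. Then

(a) every $\La$-invariant nil subalgebra of $\g$ lies in $\fz$, and

(b) $\g^\La\subset\fz$.
\end{prop}

\begin{proof}
Passing to $G/Z$, we may assume that $\g$ is semisimple. Let $\kappa$ be the Killing form. Given $x\in\g$, write $\g=\bigoplus_{c\in\IC}\g_c$ for the decomposition into generalised eigenspaces of $\ad x$, so that $[\g_c,\g_d]\subset\g_{c+d}$.

(a) Let $\fn$ be a maximal $\La$-invariant nil subalgebra, and let $\fq$ be its normaliser. By Engel's theorem $\fn$ is nilpotent. By Lie's theorem it is orthogonal to every solvable subalgebra containing it, for example to $\fn+\IC x$ for any $x\in\fq$. Thus $\fn\subset\fq\cap\fq^\perp$.

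Now $\fq\cap\fq^\perp$ is a $\La$-invariant ideal of $\fq$, and we claim that it is nil. Let $x$ belong to it. The map acting on each $\g_c$ as the complex conjugate $\bar c$ is a derivation, so it equals $\ad y$ for some $y\in\g$. It preserves every $\ad x$-stable subspace, in particular $\fn$. Hence $y\in\fq$, and
\[
0=\kappa(x,y)=\sum_c|c|^2\dim\g_c .
\]
This proves the claim, and so $\fq\cap\fq^\perp=\fn$ by maximality.

This equality says that no non-zero vector of the $\fn$-module $\fq^\perp/\fn$ is killed by $\fn$. By Engel's theorem $\fq^\perp=\fn$. So $\fq=\fn^\perp$, and this contains any Borel subalgebra containing $\fn$. Thus $\fq$ is a $\La$-invariant parabolic subalgebra, whence $\fq=\g$ and $\fn=0$.

(b) Suppose $0\ne x\in\g^\La$. By (a), applied to $\IC x$, the map $\ad x$ has a non-zero eigenvalue. Rescale $x$ so that this eigenvalue is $-1$. Then $\bigoplus_{\operatorname{Re}c\ge0}\g_c$ is a proper $\La$-invariant subalgebra. It is parabolic: it contains a Cartan subalgebra through the semisimple part $x_s$ of $x$, and the root space of each root $\beta$ with $\operatorname{Re}\beta(x_s)\ge0$. This is a contradiction.
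\end{proof}

Let $\Ga\subset\Aut(G)$ contain $\Inn(G)$ with finite index. We view $\Ga$ as a closed subgroup of $\GL(\g)$, with Lie algebra $\ad\g$.

\begin{cor}\label{cor: red}
If a closed subgroup $\La\subset\Ga$ preserves a Levi subgroup $L\subset G$ and acts irreducibly on $L$, then $\La$ is linearly reductive.
\end{cor}

\begin{proof}
Let $\fn\subset\g$ be the preimage under $\ad$ of the Lie algebra of the unipotent radical $R_u(\La)$. It is a $\La$-invariant nil subalgebra. It normalises $\fl=\Lie(L)$, so lies in $\fl$ by (P1). By Prop.~\ref{prop: mor}(a) for $L$, it is central in $\fl$, so lies in the Lie algebra of a maximal torus. Thus the elements of $\ad\fn=\Lie R_u(\La)$ are both nilpotent and semisimple, and $R_u(\La)$ is trivial.
\end{proof}

\section{General set-up}\label{sn: gen}

Let $\Pi$ be a finitely generated connected groupoid with objects $1,\dots,m$, and let $\pi$ be its group of loops at $1$. Fix a homomorphism $f\colon\Pi\to\Aut(G)$ such that $\Inn(G)$ has finite index in $\Ga:=\Inn(G)f(\pi)$. Fix also tori $\IT_1,\dots,\IT_m\subset G$, which may be trivial.

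Let $X=\THom(\Pi,G)$ be the set of homomorphisms $\rho\colon\Pi\to G\rtimes\Aut(G)$ that lift $f$. Evaluation on generators makes $X$ a closed subvariety of a power of $G$. The group $\bH=\prod_iC_G(\IT_i)$ acts on $X$ by
\[
(h\cdot\rho)(\ga)=h_j\,\rho(\ga)\,h_i^{-1}\qquad\text{for }\ga\colon i\to j .
\]

Write $\Ad\colon G\rtimes\Aut(G)\to\Aut(G)$ for the conjugation action on $G$. Choose arrows $\chi_i\colon1\to i$, with $\chi_1$ the identity. In the spirit of the wild fundamental group of \cite{MR}, form the free product of abstract groups $W=\pi*\IT_1*\cdots*\IT_m$. Each $\rho\in X$ defines a homomorphism $a_\rho\colon W\to\Ga$ by
\[
a_\rho(\ga)=\Ad\rho(\ga)\quad(\ga\in\pi),\qquad
a_\rho(\tau)=\Ad\bigl(\rho(\chi_i)^{-1}\tau\rho(\chi_i)\bigr)\quad(\tau\in\IT_i).
\]
Let $\La_\rho\subset\Ga$ be the Zariski closure of $a_\rho(W)$. For fixed $w\in W$ the map $\rho\mapsto a_\rho(w)$ is a morphism $X\to\GL(\g)$. Since $h_i$ commutes with $\IT_i$,
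\begin{equation}\label{eq: equiv}
a_{h\cdot\rho}(w)=\Ad(h_1)\,a_\rho(w)\,\Ad(h_1)^{-1}\qquad(h\in\bH).
\end{equation}
Finally let $\bZ\subset\bH$ be the image of $Z^\Ga$ under $z\mapsto(f(\chi_i)(z))_i$. This is the diagonal copy of $Z^\Ga$ when all the $f(\chi_i)$ are trivial.

\begin{thm}\label{thm: gen}
For $\rho\in X$, conditions (i)--(iii) are equivalent:
\begin{enumerate}
\item[(i)] the orbit $\bH\cdot\rho$ is closed,
\item[(ii)] $\La_\rho$ is linearly reductive,
\item[(iii)] $\La_\rho$ preserves, and acts irreducibly on, some Levi subgroup of $G$.
\end{enumerate}
So are conditions (iv) and (v):
\begin{enumerate}
\item[(iv)] $\bH\cdot\rho$ is closed and $\bZ$ has finite index in the stabiliser $\bH_\rho$,
\item[(v)] $\La_\rho$ acts irreducibly on $G$.
\end{enumerate}
\end{thm}

The proof follows three lemmas.

\begin{lem}\label{lem: stab}
The map $h\mapsto h_1$ identifies $\bH_\rho$ with $G^{\La_\rho}$, and $\bZ$ with $Z\cap G^{\La_\rho}$. Hence $\dim\bH_\rho=\dim\g^{\La_\rho}$, and $\bH_\rho/\bZ$ is finite if and only if $\g^{\La_\rho}\subset\fz$.
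\end{lem}

\begin{proof}
The groupoid is generated by $\pi$ and the $\chi_i$. An element $h\in G^m$ fixes each $\rho(\chi_i)$ exactly when $h_i=\rho(\chi_i)h_1\rho(\chi_i)^{-1}$ for all $i$. Given this, $h_i$ centralises $\IT_i$ exactly when $a_\rho(\IT_i)$ fixes $h_1$, and $h$ fixes $\rho|_\pi$ exactly when $a_\rho(\pi)$ fixes $h_1$. The claim about $\bZ$ holds because inner automorphisms act trivially on $Z$. Lastly $\Lie(G^{\La_\rho})=\g^{\La_\rho}$, by the exponential map.
\end{proof}

\begin{lem}\label{lem: rank}
If $\La_\rho$ is linearly reductive then $\bH\cdot\rho$ is closed.
\end{lem}

\begin{proof}
Let $\La_\rho$ act on $\End(\g)$ by left multiplication. The affine span $A$ of $a_\rho(W)$ is preserved by $a_\rho(W)$, hence by $\La_\rho$. An invariant complement to the vector space $A-A$ meets $A$ in a single point, which is therefore fixed. Write this point as a finite sum $\sum c_k\,a_\rho(w_k)$ with $\sum c_k=1$, and define a morphism
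\[
E\colon X\to\End(\g),\qquad E(\si)=\sum c_k\,a_\si(w_k).
\]
Since $E(\rho)$ is fixed by $\La_\rho$, its image lies in $\g^{\La_\rho}$. Since $\sum c_k=1$, every $E(\si)$ is the identity on $\g^{\La_\si}$. By \eqref{eq: equiv} the rank of $E$ is constant on $\bH\cdot\rho$, so it is no larger on the closure. Thus any $\si$ in the closure satisfies
\[
\dim\g^{\La_\si}\ \le\ \rk E(\si)\ \le\ \rk E(\rho)\ \le\ \dim\g^{\La_\rho}.
\]
By Lemma \ref{lem: stab}, $\dim\bH\cdot\si\ge\dim\bH\cdot\rho$. Boundary orbits have smaller dimension, so $\si\in\bH\cdot\rho$.
\end{proof}

\begin{lem}\label{lem: limit}
Let $P\subset G$ be a $\La_\rho$-invariant parabolic subgroup, with unipotent radical $U$. Then there are a maximal torus $T\subset P$ and a point $\si$ in the closure of $\bH\cdot\rho$ such that

(a) $\La_\si$ fixes the cocharacter $\la_{P,T}$, and

(b) $\La_\si$ preserves $P$, and $a_\si,a_\rho$ induce the same action of $W$ on $P/U$.
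\end{lem}

\begin{proof}
Put $P_i=\Ad\rho(\chi_i)(P)$, with unipotent radical $U_i$. The invariance of $P$ means that $\Ad\rho(\ga)(P_i)=P_j$ for every $\ga\colon i\to j$, and that $\IT_i$ normalises $P_i$. By (P1) we can choose maximal tori $T_i$ with $\IT_i\subset T_i\subset P_i$. Put $T=T_1$ and $\la_i=\la_{P_i,T_i}$. Since $T_i$ centralises $\IT_i$, the tuple $\la=(\la_1,\dots,\la_m)$ is a cocharacter of $\bH$.

Let $\ga\colon i\to j$. The maximal tori of $P_j$ are conjugate, so $\Ad\rho(\ga)(T_i)=\Ad(ul)(T_j)$ for some $u\in U_j$ and $l\in C_G(\la_j)$. Then \eqref{eq: nat} gives $\rho(\ga)\la_i(t)\rho(\ga)^{-1}=u\la_j(t)u^{-1}$. Hence, as $t\to0$,
\[
\la_j(t)\,\rho(\ga)\,\la_i(t)^{-1}
=\bigl(\la_j(t)\,u\,\la_j(t)^{-1}\bigr)\,u^{-1}\rho(\ga)
\ \longrightarrow\ u^{-1}\rho(\ga).
\]
So $\si=\lim_{t\to0}\la(t)\cdot\rho$ exists in $X$. Like any such limit it is fixed by $\la$, and (a) follows from Lemma \ref{lem: stab}. Since $\si(\ga)\in U_j\rho(\ga)$, both $\Ad\si(\ga)$ and $\Ad\rho(\ga)$ take $P_i$ to $P_j$, and they induce the same isomorphism $P_i/U_i\to P_j/U_j$. As $\IT_i\subset P_i$, this gives (b) on each free factor of $W$.
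\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gen}]
By \eqref{eq: equiv} and Lemma \ref{lem: stab}, each of the five conditions depends only on the orbit of $\rho$. Cor.~\ref{cor: red} is (iii)$\Rightarrow$(ii), and Lemma \ref{lem: rank} is (ii)$\Rightarrow$(i).

(i)$\Rightarrow$(iii). Let $P$ be minimal among the $\La_\rho$-invariant parabolic subgroups. By (P2), $W$ acts irreducibly on $P/U$. Take $T$ and $\si$ from Lemma \ref{lem: limit}. By (a), $\La_\si$ preserves the Levi factor $L=C_G(\la_{P,T})$. By (b), it acts irreducibly on $L\cong P/U$. So $\si$ satisfies (iii), and $\si\in\bH\cdot\rho$ because the orbit is closed.

(v)$\Rightarrow$(iv). Condition (iii) holds with $L=G$, so the orbit is closed. The group $\bH_\rho/\bZ$ is finite by Prop.~\ref{prop: mor}(b) and Lemma \ref{lem: stab}.

(iv)$\Rightarrow$(v). Apply Lemma \ref{lem: limit} to any invariant parabolic subgroup $P$. Then $\si\in\bH\cdot\rho$, so $\g^{\La_\si}\subset\fz$ by Lemma \ref{lem: stab}. By (a), $\la_{P,T}$ is central. Hence $P\supset C_G(\la_{P,T})=G$.
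\end{proof}

\begin{rmk}
Take $m=1$, $\pi$ free, and $f$ and $\IT_1$ trivial. Then $X=G^n$ with simultaneous conjugation, and the above is a proof of Richardson's two theorems \cite[Thms.~3.6, 4.1]{Ri} for connected complex groups.
\end{rmk}

\section{Application to wild character varieties}\label{sn: wcv}

We recall what is needed of the definitions in \cite[\S\S3--5]{twcv} and \cite[\S4]{BY}. Let $m=\#\alpha$. Attached to $\bSi$ is a connected surface $\wt\Sigma$ of finite type, with $m$ boundary circles. The $i$th circle carries a basepoint $b_i$ and has a connected neighbourhood, its halo. The irregular classes determine a local system of tori $\IT$ on the union $\IH$ of the halos.

Let $\Pi$ be the fundamental groupoid of $\wt\Sigma$ with basepoints $b_1,\dots,b_m$. Framings at the basepoints turn $\cG$ into a homomorphism $f\colon\Pi\to\Aut(G)$, and the fibres $\IT_{b_i}$ into tori $\IT_i\subset G$. These are data as in \S\ref{sn: gen}. The group changing the framings of a Stokes local system is $\bH=\prod C_G(\IT_i)$, and
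\[
\cR=\THom_\IS(\Pi,G)\subset X
\]
is the closed $\bH$-invariant subvariety defined by the Stokes conditions \cite[Defn.~18]{twcv}. The form of these conditions plays no role here.

The Galois group $\Gal(\rho)$ is the Zariski closure in $G\rtimes\Ga$ of the group generated by $\rho(\pi)$ and the tori $\rho(\chi)^{-1}\IT_i\,\rho(\chi)$, for all $i$ and all paths $\chi\colon b_1\to b_i$. The paths $\chi_i$ suffice, since any other differs from $\chi_i$ by a loop. By definition $\bGal(\rho)$ is the image of $\Gal(\rho)$ under $\Ad\colon G\rtimes\Ga\to\Ga$. A homomorphism of algebraic groups maps the closure of a subgroup onto the closure of its image, so
\[
\bGal(\rho)=\La_\rho .
\]

\begin{proof}[Proof of Theorem \ref{thm: main}, apart from 3) and 6)]
As $\cR$ is closed in $X$, conditions 1), 2), 5) are conditions (i), (ii), (v) of Theorem \ref{thm: gen}. The kernel of the action on $\cR$ lies between $\bZ$ and $\bH_\rho$. So (iv) implies 4), and the converse holds under \eqref{eq: ker}.

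If $\cG$ is constant, so that $f$ is trivial, then $\Gal(\rho)\subset G$, and $\bGal(\rho)$ is its quotient by the diagonalisable group $Z\cap\Gal(\rho)$. So one is linearly reductive if and only if the other is. Also $\Gal(\rho)$ normalises a parabolic subgroup $P$ if and only if it lies in $P$, since $N_G(P)=P$.
\end{proof}

\section{Irreducible and semisimple Stokes local systems}\label{sn: sls}

It remains to identify 3) with (iii), and 6) with (v).

\subsection{Reductions of graded local systems}

The definitions are those of \cite[\S5]{BY}. A Stokes $\cG$-local system is in particular a \emph{graded} $\cG$-local system: a $\cG$-torsor $\IL$ on $\wt\Sigma$ with an embedding $\IT\into\Aut(\IL)|_\IH$. The framings identify $\IT_{b_i}\subset\Aut(\IL)_{b_i}$ with $\IT_i\subset G$, and parallel transport in $\Aut(\IL)$ along $\ga$ with $\Ad\rho(\ga)$.

A \emph{reduction} of $\IL$ consists of a $\cG$-local system $\IM$, a local system of subgroups $\cP\subset\Aut(\IM)$, a graded $\cP$-local system $\IP$, and a graded isomorphism $\IP\times_\cP\IM\cong\IL$. It is called \emph{parabolic}, \emph{Levi} or \emph{proper} when the fibres of $\cP$ are subgroups of that kind. A Levi reduction $\IP$ is itself a graded local system with connected reductive structure group, so it makes sense to ask that it be irreducible.

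Call a local system of subgroups $\cK\subset\Aut(\IL)$ \emph{graded} if it contains $\IT$ over $\IH$.

\begin{lem}\label{lem: dict}
(a) The graded local systems of parabolic (resp.\ Levi) subgroups of $\Aut(\IL)$ are exactly the $\Aut(\IP)$, for $\IP$ a parabolic (resp.\ Levi) reduction of $\IL$. The reduction is proper if and only if $\Aut(\IP)\ne\Aut(\IL)$.

(b) Let $K\subset G$ be a closed connected subgroup containing a maximal torus. Then $K$ is the fibre at $b_1$ of a graded $\cK\subset\Aut(\IL)$ if and only if $\La_\rho$ preserves $K$.
\end{lem}

\begin{proof}
(a) Given a reduction, $\Aut(\IP)$ acts on the first factor of $\IP\times_\cP\IM$. A local section of $\IP$ identifies the resulting map $\Aut(\IP)\to\Aut(\IL)$ with the inclusion $\cP\subset\Aut(\IM)$. So it is an embedding, with fibres of the same kind, and its image is graded because the isomorphism is. Conversely, a graded $\cK$ arises from $\IM=\IL$ and $\IP=\cP=\cK$.

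(b) $K$ extends to a local system $\cK\subset\Aut(\IL)$, necessarily unique, exactly when $a_\rho(\pi)$ preserves it. The halos are connected, so $\cK$ is graded exactly when $K$ contains each torus $\rho(\chi_i)^{-1}\IT_i\,\rho(\chi_i)$. By (P1) this says that each $a_\rho(\IT_i)$ preserves $K$.
\end{proof}

\subsection{End of the proof}

Part (b) applies to parabolic subgroups, to Levi subgroups, and to parabolic subgroups of Levi subgroups. Thus $\IL$ has a proper parabolic reduction if and only if $\La_\rho$ preserves a proper parabolic subgroup of $G$. This is 6)$\Leftrightarrow$(v).

Next apply (a) to $\IL$, and then to its Levi reductions (the proof of (a) is valid for any graded local system). It shows that $\IL$ is semisimple if and only if some graded local system of Levi subgroups $\cK\subset\Aut(\IL)$ contains no graded local system of proper parabolic subgroups of $\cK$. Inclusions of local systems can be tested at $b_1$, so by (b) this is condition (iii). The proof of Theorem \ref{thm: main} is complete. \qed

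\begin{eg}\label{eg: ker}
Take the Riemann sphere with one marked point, trivial irregular class and constant group $G=\SL_2(\IC)$. Then $\wt\Sigma$ is a disc and $\cR$ is one point $\rho$. All of $\bH=G$ acts trivially, so $\rho$ is stable. But $\Gal(\rho)$ is trivial, so it lies in a Borel subgroup. Thus $4)\Rightarrow5)$ can fail without \eqref{eq: ker}.
\end{eg}

\end{document}
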